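\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm, bottom=20mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\mumin}[3]{\mathring\mu_{#1}(#2\vert #3)_1}
\newcommand{\muA}[3]{\mu_{#1}(#2\vert #3)_1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The approximation exponent for planes of $\R^4$]{An elementary determination of the approximation exponent for planes of $\R^4$}
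\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a plane of $\R^4$ which meets every rational plane trivially. Its exponent $\muA 4A2$ is the supremum of the $\beta>0$ for which infinitely many rational planes $B$ satisfy $\psi_1(A,B)\le H(B)^{-\beta}$, where $\psi_1$ is the sine of the smallest angle and $H$ is the height. E.~Joseph proved that the least possible exponent is $\mumin 422=3$, by means of Beresnevich's theorem on badly approximable points on manifolds. We give a short, self-contained proof. The upper bound uses only a congruence modulo $3$ and a sum of lengths of arcs of a circle. The lower bound, due to W.~M.~Schmidt, uses only Minkowski's convex body theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1967, W.~M.~Schmidt \cite{schmidt67} asked how close a rational subspace of given complexity can come to a fixed subspace of $\R^n$. We use the notation of \cite{joseph22}, and we only need the first of the canonical angles.

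Let $d,e\ge1$ with $d+e\le n$, and let $\mathfrak R_n(e)$ be the set of $e$-dimensional subspaces of $\R^n$ spanned by rational vectors. The \emph{height} $H(B)$ of $B\in\mathfrak R_n(e)$ is the covolume of the lattice $B\cap\Z^n$ in $B$. It is the Euclidean norm of the exterior product of a basis of this lattice, which is a non-zero integer vector determining $B$. Hence $H(B)\ge1$, and only finitely many $B$ have height below a given bound.

The \emph{proximity} of $B$ to a subspace $A$ of dimension $d$ is the sine of the smallest angle between a line of $A$ and a line of $B$, that is,
\[\psi_1(A,B)=\min_{U\in B,\ \norm U=1}\dist(U,A).\]
We call $A$ \emph{$(e,1)$-irrational}, and write $A\in\mathfrak I_n(d,e)_1$, if $\psi_1(A,B)>0$ for every $B\in\mathfrak R_n(e)$. In that case $\muA nAe$ is the supremum of the $\beta>0$ for which $\psi_1(A,B)\le H(B)^{-\beta}$ has infinitely many solutions $B\in\mathfrak R_n(e)$.

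\begin{problem}
Compute $\mumin nde=\inf\{\muA nAe,\ A\in\mathfrak I_n(d,e)_1\}$.
\end{problem}

Schmidt solved this problem for $\min(d,e)=1$. In the first remaining case he obtained the following bounds (see \cite{schmidt67}, Theorems 12 and 16).

\begin{theorem}[Schmidt, 1967]
One has $3\le\mumin 422\le5$.
\end{theorem}

N.~Moshchevitin \cite{moshchevitin20} replaced $5$ by $4$ by choosing $A$ at random among all planes. E.~Joseph then found the exact value (\cite{joseph22}, Theorem 1.5).

\begin{theorem}[Joseph, 2021]\label{th_main}
One has
\[\mumin 422=3.\]
\end{theorem}

Joseph parametrises a family of planes by a circle without rational points. Through Pl\"ucker coordinates, he reduces the upper bound to an estimate for a linear form in three integers. He obtains this estimate from a deep result: either Beresnevich's theorem on badly approximable points on manifolds \cite{beresnevich15}, or Schmidt's theorem on simultaneous approximation to algebraic numbers \cite{schmidt70}.

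Our purpose is to prove Theorem \ref{th_main} without any result of this kind. We keep Joseph's circle of planes and his linear form. The absence of rational points on the circle, which he uses to prove irrationality, turns out to give the required estimate as well, in a few lines. Moreover, in complex coordinates the reduction to the linear form is a single identity. This leads to the following explicit statement.

\begin{proposition}\label{prop_upper}
There exists a plane $A$ of $\R^4$ such that
\[\forall B\in\mathfrak R_4(2),\quad \psi_1(A,B)\ge\frac1{400\,H(B)^3(1+\log H(B))^2}.\]
In particular, $A\in\mathfrak I_4(2,2)_1$ and $\muA 4A2\le3$.
\end{proposition}

Proposition \ref{prop_upper} is proved in Section \ref{sec_upper}. Section \ref{sec_lower} recalls Schmidt's argument for the lower bound, which completes the proof of Theorem \ref{th_main}. Section \ref{sec_comments} compares the method with earlier work. Section \ref{sec_general} is an independent supplement: it gives a short proof of the two other upper bounds of \cite{joseph22}, in a stronger form.

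\section{A plane of $\R^4$ far from all rational planes}\label{sec_upper}

We identify $\R^4$ with $\CC^2$, and $\Z^4$ with $\Z[i]^2$. For $\omega\in\CC$ with $\abs\omega^2=3$, consider the real plane
\[A_\omega=\{(z_1,z_2)\in\CC^2,\ \bar z_2=\omega z_1\}.\]
The only arithmetic fact we need is
\begin{equation}\label{eq_three}
\forall (u,v)\in\Z[i]^2\setminus\{(0,0)\},\quad 3\abs u^2\ne\abs v^2.
\end{equation}
Indeed, $3$ divides $a^2+b^2$ only if it divides both integers $a$ and $b$, so the exponent of $3$ in a non-zero sum of two squares is even.

Proposition \ref{prop_upper} follows from two lemmas. The first bounds the angle from below by a linear form, and the second chooses $\omega$. For $h\ge1$, put $f(h)=h^2(1+\log h)^2$. This function is increasing, and $f(h)\ge h$.

\begin{lemma}\label{lem_form}
Let $\abs\omega^2=3$ and $B\in\mathfrak R_4(2)$. There exist $m\in\Z$ and $w\in\Z[i]$, not both zero, such that
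\[\abs w\le H(B)\quad\text{and}\quad\abs{m+\im(\omega w)}\le4H(B)\,\psi_1(A_\omega,B).\]
\end{lemma}

\begin{lemma}\label{lem_circle}
There exists $\omega\in\CC$ with $\abs\omega^2=3$ such that, for all $m\in\Z$ and all non-zero $w\in\Z[i]$,
\[\abs{m+\im(\omega w)}\ge\frac1{100f(\abs w)}.\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_upper}]
Take $A=A_\omega$ with $\omega$ as in Lemma \ref{lem_circle}. Given $B\in\mathfrak R_4(2)$, take $m$ and $w$ as in Lemma \ref{lem_form}. Then
\[4H(B)\,\psi_1(A,B)\ge\abs{m+\im(\omega w)}\ge\frac1{100f(H(B))}.\]
The last inequality comes from Lemma \ref{lem_circle} and $\abs w\le H(B)$ if $w\ne0$, and from $\abs m\ge1$ if $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_form}]
The plane $A_\omega$ is the kernel of the $\R$-linear map $L(z_1,z_2)=\omega z_1-\bar z_2$. The Cauchy--Schwarz inequality gives $\abs{L(Z)}\le2\norm Z$, and therefore $\abs{L(Z)}\le2\dist(Z,A_\omega)$ for all $Z\in\CC^2$.

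Let $X=(x_1,x_2)$ and $Y=(y_1,y_2)$ form a basis of $B\cap\Z^4$. Since
\[\overline{L(X)}L(Y)=3\bar x_1y_1+x_2\bar y_2-\overline{\omega x_1y_2}-\omega x_2y_1,\]
one has $\im\big(\overline{L(X)}L(Y)\big)=m+\im(\omega w)$, where
\[m=\im(3\bar x_1y_1+x_2\bar y_2)\in\Z,\qquad w=x_1y_2-x_2y_1\in\Z[i].\]
If $w=0$, then $Y=\lambda X$ with $\lambda\in\CC\setminus\R$, and $m=(3\abs{x_1}^2-\abs{x_2}^2)\im\lambda$ is non-zero by \eqref{eq_three}.

Now choose an orthonormal basis $U=(u_1,u_2)$, $V=(v_1,v_2)$ of the real plane $B$ such that $\dist(U,A_\omega)=\psi_1(A_\omega,B)$. The determinant of $(X,Y)$ in this basis is $\pm H(B)$. Both $w$ and $\im\big(\overline{L(X)}L(Y)\big)$ are alternating $\R$-bilinear functions of $(X,Y)$, so
\[\abs w=H(B)\abs{u_1v_2-u_2v_1}\le H(B)\norm U\norm V=H(B)\]
and
\[\abs{m+\im(\omega w)}=H(B)\,\big\vert\im\big(\overline{L(U)}L(V)\big)\big\vert\le H(B)\cdot2\psi_1(A_\omega,B)\cdot2.\qedhere\]
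\end{proof}

To prove Lemma \ref{lem_circle}, we check that the arcs where its inequality fails are too short to cover the circle. The following claim deals with one value of $w$.

\begin{claim}\label{claim_arcs}
Let $r>1$ be such that $r^2$ is an integer but not a perfect square, and let $0<\delta\le1/(6r)$. The set of $\theta\in\R/2\pi\Z$ such that $\dist(r\sin\theta,\Z)<\delta$ has length at most $30\delta$.
\end{claim}

\begin{proof}
Suppose that $t=r\sin\theta$ satisfies $\abs{t-m}<\delta$ with $m\in\Z$. Then $\abs{t^2-m^2}<\delta(2r+\delta)\le1/2$. As $t^2\le r^2$, the non-zero integer $r^2-m^2$ exceeds $-1/2$. It follows that
\begin{equation}\label{eq_gap}
r^2-m^2\ge1\quad\text{and}\quad r^2-t^2\ge r^2-m^2-\frac12\ge\frac{r^2-m^2}2.
\end{equation}
On each of the two half-circles where $\sin\theta$ is monotonic, one has $\abs{\mathrm d\theta/\mathrm dt}=1/\sqrt{r^2-t^2}$, and each $m$ confines $t$ to an interval of length $2\delta$. By \eqref{eq_gap}, the length we are estimating is at most
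\[2\sum_{\abs m<r}\frac{2\sqrt2\,\delta}{\sqrt{r^2-m^2}}\le8\sqrt2\,\delta\sum_{m=0}^{\lfloor r\rfloor}\frac1{\sqrt{r^2-m^2}}.\]
In the last sum, the term $m=\lfloor r\rfloor$ is at most $1$. By monotonicity, the other terms add up to at most $\int_0^r\mathrm dt/\sqrt{r^2-t^2}=\pi/2$. Finally, $8\sqrt2\,(1+\pi/2)<30$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_circle}]
Write $\omega=\sqrt3\,\mathrm e^{i\theta}$ and fix a non-zero $w\in\Z[i]$. Then $\im(\omega w)=r\sin(\theta+\arg w)$ with $r=\sqrt3\abs w$, and the integer $r^2$ is not a perfect square by \eqref{eq_three}. Claim \ref{claim_arcs} applies with $\delta=1/(100f(\abs w))\le1/(6r)$. So the $\theta$ for which the inequality of the lemma fails, for this $w$ and some $m$, form a set of length at most $3/(10f(\abs w))$.

For each $k\ge1$ there are $8k$ Gaussian integers $a+ib$ with $\max(\abs a,\abs b)=k$, all of modulus at least $k$. The total length excluded is thus at most
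\[\frac3{10}\sum_{k\ge1}\frac8{k(1+\log k)^2}\le\frac{12}5\left(1+\int_1^{+\infty}\frac{\mathrm dh}{h(1+\log h)^2}\right)=\frac{24}5<2\pi,\]
and any remaining $\theta$ is suitable.
\end{proof}

\begin{remark}
If $1/100$ is replaced by a smaller constant $c>0$, the excluded length is at most $480c$. Letting $c\to0$ shows that $A_\omega\in\mathfrak I_4(2,2)_1$ and $\muA4{A_\omega}2\le3$ for almost every $\omega$ on the circle.
\end{remark}

\section{The lower bound for planes of $\R^4$}\label{sec_lower}

For completeness we give Schmidt's argument \cite{schmidt67} in the case at hand: find a rational line close to $A$, then go up to a rational plane of small height containing it. Both steps use Minkowski's theorem, which states that a symmetric convex body of $\R^k$ of volume greater than $2^k\operatorname{covol}(\Lambda)$ contains a non-zero point of the lattice $\Lambda$.

\begin{proposition}[Schmidt, 1967]\label{prop_lower}
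For every $A\in\mathfrak I_4(2,2)_1$, infinitely many $B\in\mathfrak R_4(2)$ satisfy $\psi_1(A,B)\le32H(B)^{-3}$. In particular, $\muA4A2\ge3$.
\end{proposition}

\begin{proof}
Let $Q\ge2$. The product of the disc of radius $Q$ in $A$ and the disc of radius $2/Q$ in $A^\perp$ has volume $4\pi^2>2^4$. It contains a non-zero $X\in\Z^4$, which we may take primitive. Thus $1\le\norm X\le2Q$ and $\dist(X,A)\le2/Q$.

Since $X$ extends to a basis of $\Z^4$, the orthogonal projection of $\Z^4$ onto $X^\perp$ is a lattice of covolume $1/\norm X$. The ball of radius $2\norm X^{-1/3}$ in $X^\perp$ has volume greater than $2^3/\norm X$, so some $Y\in\Z^4$ has a non-zero projection in this ball. The rational plane $B$ spanned by $X$ and $Y$ satisfies $H(B)\le\norm{X\wedge Y}\le2\norm X^{2/3}$, whence
\[0<\psi_1(A,B)\le\frac2{Q\norm X}\le\frac4{\norm X^2}\le\frac{32}{H(B)^3}.\]
As $0<\psi_1(A,B)\le2/Q$, infinitely many distinct planes $B$ arise when $Q\to+\infty$.
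\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Proposition \ref{prop_lower} gives $\mumin422\ge3$, and the plane of Proposition \ref{prop_upper} attains this value.
\end{proof}

\section{Comments on the proof}\label{sec_comments}

Joseph's planes are defined by the same equation $\bar z_2=\omega z_1$, with $\omega=-\sqrt{7-\xi^2}-i\xi$; the change from $7$ to $3$ is immaterial. Lemma \ref{lem_form} is a version of his determinant computation which needs neither the Pl\"ucker relation nor the formula for the product of the canonical angles.

Up to the value of the constant, Lemma \ref{lem_circle} is a special case of the metric theory of planar curves, which goes back to Schmidt \cite{schmidt64} (see \cite{bdd98} for a Khintchine-type form). The difficulty in that theory comes from rational lines which are almost tangent to the curve. Here, tangency of the line $m+\im(\omega w)=0$ to the circle is measured by the discriminant $3\abs w^2-m^2$. By \eqref{eq_three} this integer never vanishes, so all lines are handled at once by \eqref{eq_gap}. Claim \ref{claim_arcs} would be false for an integer $r$, since the set would contain an arc of length at least $\sqrt{\delta/r}$. The idea of bounding a derivative from below by an integral discriminant is classical in work on Mahler's problem (see \cite{sprindzuk69}).

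The deeper theorems used in \cite{joseph22} give two refinements which are not part of Theorem \ref{th_main}, and which we do not recover. Beresnevich's theorem removes the logarithm from Proposition \ref{prop_upper}, with an unspecified constant, and the theorem of \cite{schmidt70} provides planes of exponent $3$ with algebraic coordinates.

\section{An upper bound for $\mumin nde$ in any dimension}\label{sec_general}

Joseph also proves that $\mumin532\le6$, and that $\mumin{2d}d\ell\le2d^2/(2d-\ell)$ for $1\le\ell\le d$ (\cite{joseph22}, Theorems 1.6 and 1.7). For these bounds a random subspace is enough. We follow the strategy of Moshchevitin \cite{moshchevitin20}, who considers $d=e=n/2$, with a covering argument in place of his volume computation. Like him, we use Schmidt's estimate (\cite{schmidt67}, Theorem 3): the number of $B\in\mathfrak R_n(e)$ with $H(B)\le T$ is $O(T^n)$. Implied constants depend only on $n$.

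\begin{proposition}\label{prop_general}
Let $d,e\ge1$ with $d+e\le n$. One has
\[\mumin nde\le\frac n{n+1-d-e}.\]
\end{proposition}

This gives $\mumin532\le5$ and $\mumin{2d}d\ell\le2d/(d-\ell+1)$. The latter bound is at most $2d^2/(2d-\ell)$, because $d(d-\ell+1)-(2d-\ell)=(d-1)(d-\ell)\ge0$.

\begin{proof}
Put $k=n+1-d-e\ge1$, and let $A=g(\R^d\times\{0\})$, where $g$ is a Haar-distributed orthogonal matrix. Let $0<\delta\le1$. For a fixed unit vector $U$, the vector $g^{-1}U$ is uniformly distributed on the unit sphere, so $\dist(U,A)\le2\delta$ has probability $O(\delta^{n-d})$.

The unit sphere of $B\in\mathfrak R_n(e)$ is covered by $O(\delta^{1-e})$ balls of radius $\delta$ centred on it. If $\psi_1(A,B)\le\delta$, then one of the centres lies within $2\delta$ of $A$. Hence $\psi_1(A,B)\le\delta$ has probability $O(\delta^k)$. In particular, $A$ is almost surely $(e,1)$-irrational.

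Let $\beta>n/k$. Summing Schmidt's estimate over dyadic ranges of heights shows that $\sum_BH(B)^{-k\beta}$ converges. By the Borel--Cantelli lemma, almost surely only finitely many $B$ satisfy $\psi_1(A,B)\le H(B)^{-\beta}$. Thus $\mumin nde\le\beta$ for every $\beta>n/k$.
\end{proof}

\end{document}
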